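\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Rn}{\mathbb R^{n}}
\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathcal R}
\newcommand{\Sz}{\mathcal S_0}
\newcommand{\N}{\mathcal N}
\newcommand{\LL}{\mathfrak L}
\newcommand{\II}{\mathfrak I}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title[Gagliardo-Nirenberg extremals and ground states]{Extremals for Gagliardo-Nirenberg inequalities on graded groups in the full range, and solutions beyond the range of ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gagliardo-Nirenberg inequality, Sobolev inequality, graded Lie group, Rockland operator, ground state, Pohozaev identity, singular solution}
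\subjclass[2020]{35J35, 35J61, 22E30, 43A80, 46E35}

\begin{abstract}
We study Gagliardo-Nirenberg inequalities on a graded Lie group with any number of Rockland operators, of any orders, and with independent Lebesgue exponents in $(1,\infty)$. We find the exact range of validity. With a Lebesgue norm on the left hand side, the best constant is attained whenever it is finite; this includes the critical Sobolev inequality. With a derivative on the left hand side, it is attained off one borderline, on which both attainment and non-attainment occur. For the associated nonlinear equations we give a necessary and sufficient condition for the existence of ground states and express the best constants through their energy. Finally, we show that this condition is not necessary for the existence of finite energy solutions: for all $n\ge3$ and all $q$ slightly above $2n/(n-2)$, the equation $-\Delta u+u=u^{q-1}$ has a positive weak solution in $H^1(\Rn)\cap L^q(\Rn)$. Thus the Pohozaev identity fails in the energy class.
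\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{SEC:intro}

Among the inequalities of Gagliardo \cite{G59} and Nirenberg \cite{N59}, the best known is
\[
\|u\|_{L^q(\Rn)}\le C\|\nabla u\|_{L^2(\Rn)}^{\theta}\|u\|_{L^2(\Rn)}^{1-\theta},\qquad \theta=\frac n2-\frac nq .
\]
Weinstein \cite{W83} showed that for subcritical $q$ its best constant is attained at a ground state of
\begin{equation}\label{NLS}
-\Delta u+u=|u|^{q-2}u .
\end{equation}
Chen and Rocha \cite{CR13} found the analogue on the Heisenberg group. Ruzhansky, Tokmagambetov and Yessirkegenov \cite{RTY} then treated an arbitrary graded Lie group $\G$, of homogeneous dimension $Q$. Let $\R_j$ be positive Rockland operators on $\G$, of homogeneous degrees $\nu_j$, and write
\[
A_j:=\R_j^{a_j/\nu_j},\qquad a_j\ge0 .
\]
The main theorem of \cite{RTY} states that if
\begin{equation}\label{oldrange}
a_1>a_2\ge0,\qquad 1<p<\frac Q{a_1},\qquad \frac{pQ}{Q-a_2p}<q<\frac{pQ}{Q-a_1p},
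\end{equation}
then the equation $\sum_{j=1}^2A_j(|A_ju|^{p-2}A_ju)=|u|^{q-2}u$ has a ground state. Its energy determines the best constant in $\|u\|_q\le C\|A_1u\|_p^\theta\|A_2u\|_p^{1-\theta}$.

This leads to the following questions.
\begin{itemize}
\item The inequality also holds at the ends of the interval for $q$, where it is the Sobolev inequality, and for many indices outside \eqref{oldrange}. When is its best constant attained?
\item For exactly which indices are there ground states, and how do they determine the best constants when there are more than two operators?
\item Outside that range, the Pohozaev identity predicts that there are no nontrivial solutions of finite energy at all. Is this so?
\end{itemize}

We consider the inequality
\begin{equation}\label{GN}
\|A_0u\|_{q}\le C\,\Pi(u),\qquad \Pi(u):=\prod_{j=1}^{\ell}\|A_ju\|_{p_j}^{\theta_j},
\end{equation}
where $\ell\ge1$, $1<p_j<\infty$, $1<q\le\infty$, $\theta_j>0$ and $\sum\theta_j=1$. We exclude throughout the case $a_0=a_1=\dots=a_\ell$, in which no derivatives are exchanged. Put
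\[
\sigma_0:=a_0-\frac Qq,\qquad \sigma_j:=a_j-\frac Q{p_j}\quad(1\le j\le\ell),\qquad \frac1{\bar p}:=\sum_{j=1}^\ell\frac{\theta_j}{p_j}.
\]
We call the indices \emph{critical} if $\sigma_0=\sigma_1=\dots=\sigma_\ell$. The corresponding equation is
\begin{equation}\label{EQ}
\sum_{j=1}^\ell c_jA_j\big(|A_ju|^{p_j-2}A_ju\big)=A_0\big(|A_0u|^{q-2}A_0u\big),\qquad c_j>0 .
\end{equation}
By a ground state we mean a minimiser of its energy on the Nehari set; the minimum is denoted by $d(c)$. We prove the following.

\begin{itemize}
\item {\bf (Range of validity)} Inequality \eqref{GN} holds if and only if $\sigma_0=\sum\theta_j\sigma_j$, $q\ge\bar p$, and $q<\infty$ in the critical case (Theorem \ref{THM:GN}).

\item {\bf (Extremal functions)} If \eqref{GN} holds and $q\neq\bar p$, then its best constant $C_{GN}$ is attained, and maximising sequences are precompact up to the symmetries (Theorem \ref{THM:ext}). For $a_0=0$, the case of \cite{RTY}, the value $q=\bar p$ cannot occur, so \emph{the best constant is attained whenever it is finite}. For $a_0=0$ and noncritical indices, the exponents $p_j=1$ and $p_j=\infty$ are allowed too (Theorem \ref{THM:end}).

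\item {\bf (Ground states)} Let $\max p_j<q<\infty$. Then \eqref{EQ} has a ground state if and only if
\begin{equation}\label{range}
\min_{1\le j\le\ell}\sigma_j<\sigma_0<\max_{1\le j\le \ell}\sigma_j\qquad\text{or}\qquad\sigma_0=\sigma_1=\dots=\sigma_\ell
\end{equation}
(Theorem \ref{THM:gs}). Moreover, $C_{GN}$ is given by an explicit formula in terms of $d(c)$, for every $\ell$ (Theorem \ref{THM:const}).

\item {\bf (Solutions beyond the range of ground states)} The answer to the third question is negative, already for \eqref{NLS}. For $n\ge3$ and every $q$ slightly larger than $2n/(n-2)$, this equation has a positive weak solution in $H^1(\Rn)\cap L^q(\Rn)$. The equation $-\Delta u=u^{q-1}$ likewise has a positive solution of finite energy (Theorem \ref{THM:super}).
\end{itemize}

For example, let $X_i,Y_i$ be the standard horizontal vector fields on the Heisenberg group $\mathbb H^N$, where $Q=2N+2$. The equation
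\[
\sum_{i=1}^N(X_i^4+Y_i^4)u+u=|u|^{q-2}u
\]
has a ground state for every $q>2$ when $N=1$, a case not covered by \eqref{oldrange}. For $N\ge2$ it has one exactly when $q<2Q/(Q-4)$. If the term $u$ is dropped and $N\geq2$, there is one exactly when $q=2Q/(Q-4)$.

Let us compare these results with earlier work. On graded groups, the case $a_1p=Q$, $a_2=0$ was treated in \cite{RY}. The fractional $p$-sub-Laplacian on stratified groups was treated in \cite{GKR}. Extremals for critical Sobolev inequalities were obtained by Lieb \cite{Lieb} and Lions \cite{Lions} on $\Rn$, by Vassilev \cite{Va} for the horizontal gradient, and, in dual form, by Han \cite{Han} on $\mathbb H^N$. We know of no such result for general Rockland operators.

On $\Rn$, the range of validity of the two-factor inequality is known; see \cite{HMOW}. The closest attainment result is that of Bellazzini, Frank and Visciglia \cite{BFV}, where $\ell=2$, $a_2=0$, $q<\infty$, and the highest derivative is measured in $L^2$. Zhang \cite{Zh} treated the spaces $\dot W^{s,p}$ defined by differences. See also \cite{BMT} for one variable and \cite{Ch,EK,HS} for recent Euclidean variants.

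For $p_j\ne2$, a Brezis-Lieb splitting of $\|A_ju\|_{p_j}$, of the kind used in \cite{RTY}, needs almost everywhere convergence of the highest derivatives. We avoid it by using a profile decomposition, in which these norms only have to satisfy an inequality that follows from duality. Profile decompositions go back to Solimini \cite{So} and G\'erard \cite{Ge}; see also \cite{BCK}. The refined inequality behind ours is of the type found in \cite{GMO}, and its proof uses the pointwise arguments of Hedberg \cite{He} and Maz'ya and Shaposhnikova \cite{MS}.

For $q\ge 2n/(n-2)$, the Pohozaev identity \cite{Po} excludes nontrivial locally bounded solutions of \eqref{NLS} of finite energy \cite{BL}. Perera and Sportelli \cite{PS} recently proved such an identity without regularity assumptions, for certain weighted equations in the range of the Sobolev embeddings. Theorem \ref{THM:super} shows that beyond this range some regularity is needed; a similar phenomenon for harmonic maps is due to Rivi\`ere \cite{Ri}. Our construction follows the gluing methods of Schoen \cite{Sc} and Mazzeo and Pacard \cite{MP}, whose singular solutions have infinite energy. A small supercritical excess was balanced against an interaction term, for bounded solutions in domains with holes, in \cite{DFM}.

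Three matters are not settled here. We do not classify attainment on the borderline $q=\bar p$; Proposition \ref{PROP:border} shows that both answers occur. We do not treat critical indices with some $p_j\in\{1,\infty\}$. We also do not determine all the supercritical exponents for which finite energy solutions exist.

Section \ref{SEC:prelim} collects the tools. The inequality is proved in Section \ref{SEC:GN} and its extremals are found in Section \ref{SEC:ext}. Sections \ref{SEC:gs} and \ref{SEC:const} concern ground states and best constants. Section \ref{SEC:super}, which can be read independently, contains the supercritical solutions. Section \ref{SEC:further} deals with the limiting indices.

\section{Preliminaries}\label{SEC:prelim}

We follow \cite{FS,FR}. In exponential coordinates $\G$ is $\Rn$ with a polynomial group law, and the Haar measure is the Lebesgue measure. The dilations $x\mapsto rx$ have positive integer weights with sum $Q$. A Rockland operator is a left-invariant hypoelliptic differential operator which is homogeneous of positive degree. We write $\|\cdot\|_p$ for the norm of $L^p(\G)$, and
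\[
\langle f,g\rangle=\int f\bar g,\qquad f*K(x)=\int f(y)K(y^{-1}x)\,dy,\qquad K_k(x)=2^{kQ}K(2^kx).
\]
We use the following known facts about a positive Rockland operator $\R$ of degree $\nu$.
\begin{itemize}
\item[(a)] $\R$ is essentially self-adjoint on $C_c^\infty(\G)$ and its closure is injective. If $F\in\mathcal S(\mathbb R)$, then $F(2^{-k\nu}\R)f=f*K_k$ with a Schwartz function $K$ (Hulanicki's theorem). See \cite[Chapter 4]{FR}.
\item[(b)] The Hardy-Littlewood maximal operator $M$ is bounded on $L^p(\G)$ for $p>1$, and $|f*K_k|\le C_KMf$ for every Schwartz function $K$; see \cite{FS}.
\item[(c)] For $a\ge0$ and $1<p<\infty$, the norms $\|\R^{a/\nu}u\|_p$ given by different $\R$ are equivalent \cite[Theorem 4.4.20]{FR}.
\end{itemize}

As in \cite{HRRV}, let $\Sz$ be the space of Schwartz functions all of whose moments vanish. Its dual $\Sz'$ is the space of tempered distributions modulo polynomials. It contains $L^p(\G)$, $1\le p<\infty$, and the space $C_0(\G)$ of continuous functions vanishing at infinity. When $q=\infty$, the left hand side of \eqref{GN} is the norm of $C_0(\G)$.

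Fix $\R$ and a real $\zeta\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. Put $\psi(\lambda)=\zeta(\lambda)-\zeta(2^\nu\lambda)$ and $\Psi_k=\psi(2^{-k\nu}\R)$, $k\in\mathbb Z$.

\begin{lem}\label{LM:S0}
For every real $s$, the operator $\R^s$ is a continuous bijection of $\Sz$ with inverse $\R^{-s}$. Moreover, $\sum_k\Psi_k\phi=\phi$ in $\Sz$ for all $\phi\in\Sz$.
\end{lem}

\begin{proof}
Let $K$ be the kernel of $\R^s\psi(\R)$. For every $N$ it is the image of a Schwartz function under $\R^N$, so $K\in\Sz$. For Schwartz $f$, for $g\in\Sz$ and for $k\ge0$ we have
\[
f*g_k(x)=\int f\big(x(2^{-k}y)^{-1}\big)g(y)\,dy,\qquad g_k*f(x)=\int f\big((2^{-k}y)^{-1}x\big)g(y)\,dy .
\]
Expand $f$ by Taylor's formula in the coordinates of $2^{-k}y$. Since the moments of $g$ vanish, every Schwartz seminorm of these two functions is $O(2^{-Nk})$ for every $N$. For $k<0$ we have $\phi*K_k=(\phi_{-k}*K)_k$, and the last dilation costs only a fixed power of $2^{|k|}$ in each seminorm.

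Thus every seminorm of $\phi*K_k$ is $O(2^{-N|k|})$, with constants controlled by seminorms of $\phi$. So $\sum_k2^{k\nu s}\phi*K_k$ converges in $\Sz$, continuously in $\phi$. By the spectral theorem its sum is $\R^s\phi$.
\end{proof}

By duality each $A_j$ is a bijection of $\Sz'$, which commutes with left translations and is homogeneous of degree $a_j$. The number $\Psi_kf(x)$ is the pairing of $f$ with a translate and dilate of a fixed $\Phi\in\Sz$. Since $A_j^{-1}A_0\Phi\in\Sz$, there are $K^j\in\Sz$ such that
\begin{equation}\label{key}
\Psi_kA_0u=2^{k(a_0-a_j)}(A_ju)*K^j_k,\qquad u\in\Sz' .
\end{equation}

We study \eqref{GN} on the space
\[
X:=\{u\in\Sz':\ A_ju\in L^{p_j}(\G),\ 1\le j\le\ell\},\qquad \|u\|_X:=\sum_{j=1}^\ell\|A_ju\|_{p_j}.
\]
It is a closed subspace of $\prod L^{p_j}$, hence reflexive. Under \eqref{oldrange} it is the space $\dot L^p_{a_1}\cap\dot L^p_{a_2}$ of \cite{RTY}. The next lemma shows that $C_{GN}$ is also the best constant on test functions.

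\begin{lem}\label{LM:dense}
The space $\Sz$ is dense in $X$.
\end{lem}

\begin{proof}
By (a), the operators $\sum_{|k|\le N}\Psi_k$ are uniformly bounded on $L^p$. For $1<p<\infty$ they tend strongly to the identity, because they do so on the dense subspace $\Sz$. By (c), $u_N=\sum_{|k|\le N}\Psi_ku$ tends to $u$ in $X$. Now $u_N$ lies in every $L^{p_j}$, and $u_N=F(\R)u_N$ for some $F\in C_c^\infty(0,\infty)$. If $f\in C_c^\infty(\G)$ is close to $u_N$ in every $L^{p_j}$, then $F(\R)f\in\Sz$ is close to $u_N$ in $X$.
\end{proof}

The maps $x\mapsto z(2^{-k}x)$ form a group, whose elements we write as $g=(z,k)\in\G\times\mathbb Z$. It acts isometrically on $L^r$, and it acts on $X$, by
\[
g^{[r]}f(x)=2^{kQ/r}f\big(2^k(z^{-1}x)\big),\qquad gu(x)=2^{-k\sigma_0}u\big(2^k(z^{-1}x)\big).
\]
We have
\begin{equation}\label{action}
A_0gu=g^{[q]}A_0u,\qquad A_jgu=2^{k(\sigma_j-\sigma_0)}g^{[p_j]}A_ju .
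\end{equation}
Two sequences $(g_m)$, $(h_m)$ are called \emph{orthogonal} if $g_m^{-1}h_m\to\infty$ in $\G\times\mathbb Z$.

\begin{lem}\label{LM:orth}
Let $1<r<\infty$, let $(g^i_m)_m$, $1\le i\le N$, be pairwise orthogonal, and let $f^i\in L^r$. We omit the superscript $[r]$.
\begin{itemize}
\item[(i)] If $g_m\to\infty$, then $g_mf\rightharpoonup0$ for all $f\in L^r$.
\item[(ii)] $\|\sum_ig^i_mf^i\|_r^r\to\sum_i\|f^i\|_r^r$.
\item[(iii)] If $(g_m^i)^{-1}f_m\rightharpoonup f^i$ for each $i$, then $\sum_i\|f^i\|_r^r\le\liminf\|f_m\|_r^r$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), test against $C_c$ with $f\in C_c$. If $|k_m|\to\infty$, the pairing is bounded by a negative power of $2^{|k_m|}$. If $k_m$ is bounded, the supports become disjoint.

Part (ii) follows from (i) and the inequality
\[
\Big|\,\big|\textstyle\sum t_i\big|^r-\sum|t_i|^r\Big|\le C\sum_{i\ne i'}|t_i||t_{i'}|^{r-1}.
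\]

For (iii), let $h_m=\sum_i(g_m^i)^{[r']}(|f^i|^{r-2}f^i)$. Both $\langle f_m,h_m\rangle$ and, by (ii), $\|h_m\|_{r'}^{r'}$ tend to $\sum\|f^i\|_r^r$. Now apply H\"older's inequality.
\end{proof}

\section{Gagliardo-Nirenberg inequalities on graded groups}\label{SEC:GN}

We put
\[
[u]:=\sup_{k\in\mathbb Z}2^{-kQ/q}\|\Psi_kA_0u\|_\infty .
\]

\begin{thm}\label{THM:GN}
Inequality \eqref{GN} holds on $X$ if and only if
\begin{equation}\label{cond}
\sigma_0=\sum_{j=1}^\ell\theta_j\sigma_j,\qquad q\ge\bar p,\qquad\text{and $q<\infty$ in the critical case.}
\end{equation}
If \eqref{cond} holds and $q>\bar p$, then there is $\eta\in(0,1)$ such that
\begin{equation}\label{refined}
\|A_0u\|_q\le C\,\Pi(u)^{1-\eta}[u]^\eta,\qquad [u]\le C\,\Pi(u).
\end{equation}
\end{thm}

The first relation in \eqref{cond} can be written as
\begin{equation}\label{gap}
\sum_{j=1}^\ell\theta_ja_j-a_0=Q\Big(\frac1{\bar p}-\frac1q\Big).
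\end{equation}

\begin{proof}[Proof of Theorem \ref{THM:GN}]
\emph{Necessity.} Take $\phi\in\Sz$ with $A_0\phi(0)=1$. Dilating $\phi$ gives the first condition. Testing on $N$ distant translates of $\phi$ and using Lemma \ref{LM:orth}(ii) gives $N^{1/q}\le CN^{1/\bar p}$ for all $N$, so $q\ge\bar p$. If the indices are critical and $q=\infty$, let $u_m=\sum_{i=1}^N(0,im)\phi$. Then $A_0u_m(0)=N$, while $\Pi(u_m)\to N^{1/\bar p}\Pi(\phi)$. Since $\bar p>1$, \eqref{GN} fails.

\emph{Sufficiency.} Let $0\neq u\in X$, $v=A_0u$ and $\Pi=\Pi(u)$. As $v=\sum\Psi_kv$ in $\Sz'$, it is enough to bound $\sum|\Psi_kv|$ in $L^q$. For a probability vector $\tau$, put
\[
\frac1{p_\tau}=\sum\frac{\tau_j}{p_j},\qquad \sigma_\tau=\sum\tau_j\sigma_j,\qquad \Pi_\tau=\prod\|A_ju\|_{p_j}^{\tau_j}.
\]
Let $p_\tau\le r\le\infty$. We estimate \eqref{key} in $L^{p_jr/p_\tau}$ by Young's inequality and combine the results by H\"older's inequality. This gives
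\begin{equation}\label{dyadic}
\|\Psi_kv\|_r\le C2^{k(a_0-Q/r-\sigma_\tau)}\Pi_\tau .
\end{equation}
The choice $\tau=\theta$, $r=\infty$ yields $[u]\le C\Pi$.

\emph{Case 1: noncritical indices, $q>\bar p$.} The numbers $\sigma_1,\dots,\sigma_\ell$ are not all equal. So there are probability vectors $\tau^\pm$ near $\theta$ with
\[
\tau^++\tau^-=2\theta,\qquad p_{\tau^\pm}<q,\qquad \sigma_{\tau^\pm}=\sigma_0\pm\varepsilon,\quad\varepsilon>0 .
\]
Since $\Pi_{\tau^+}\Pi_{\tau^-}=\Pi^2$, estimate \eqref{dyadic} gives $\|\Psi_kv\|_q\le C2^{-\varepsilon|k-k_0|}\Pi$ for some real $k_0$ depending on $u$. Next, interpolating between \eqref{dyadic} with $\tau=\theta$, $r=\bar p$ and the definition of $[u]$ gives $\|\Psi_kv\|_q\le C\Pi^{\bar p/q}[u]^{1-\bar p/q}$. Take the geometric mean of the two bounds and sum over $k$ to obtain \eqref{refined}. For $q=\infty$ the series converges in $C_0(\G)$.

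\emph{Case 2: critical indices, $\bar p<q<\infty$.} Put $F_\tau=\prod(MA_ju)^{\tau_j}$. By (b) we have $\|F_\theta\|_{\bar p}\le C\Pi$, and \eqref{key} gives
\begin{equation}\label{pointwise}
|\Psi_kv|\le C2^{k(a_0-\sum\tau_ja_j)}F_\tau .
\end{equation}
Hence, by \eqref{gap},
\[
\sum_k|\Psi_kv|\le C\sum_k\min\big(2^{-kQ(1/\bar p-1/q)}F_\theta,\ 2^{kQ/q}[u]\big)\le CF_\theta^{\bar p/q}[u]^{1-\bar p/q},
\]
and \eqref{refined} follows.

\emph{Case 3: $q=\bar p$.} Now $a_0=\sum\theta_ja_j$, and $a_1,\dots,a_\ell$ are not all equal. Choose $\tau^\pm$ with $\tau^++\tau^-=2\theta$ and $\sum\tau^\pm_ja_j=a_0\pm\varepsilon$. By \eqref{pointwise}, $\sum_k|\Psi_kv|\le C(F_{\tau^+}F_{\tau^-})^{1/2}=CF_\theta$, which proves \eqref{GN}.
\end{proof}

\section{Existence of extremal functions}\label{SEC:ext}

\begin{thm}\label{THM:ext}
Assume \eqref{cond} and $q>\bar p$. Let $\Pi(u_m)=1$ and $\|A_0u_m\|_q\to C_{GN}$. Then there are $g_m\in\G\times\mathbb Z$ such that a subsequence of $g_mu_m$ converges in $X$. In particular, $C_{GN}$ is attained.
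\end{thm}

If $a_0=0$, the left hand side of \eqref{gap} is positive, so that $q>\bar p$. This gives the following consequence.

\begin{cor}\label{COR:all}
If $a_0=0$, the best constant in \eqref{GN} is attained whenever it is finite. In particular, the Sobolev inequality $\|u\|_{pQ/(Q-ap)}\le C\|\R^{a/\nu}u\|_p$ has an extremal function for every positive Rockland operator $\R$, every $a>0$ and every $1<p<Q/a$.
\end{cor}

For $q<\infty$ we write
\[
E_0(u)=\|A_0u\|_q^q,\qquad E_j(u)=\|A_ju\|_{p_j}^{p_j},\qquad \alpha_j=\frac{\theta_jq}{p_j}.
\]
Then \eqref{GN} reads $E_0\le C_{GN}^q\prod E_j^{\alpha_j}$, and $\sum\alpha_j=q/\bar p$. Let $\mathcal D$ be the whole group $\G\times\mathbb Z$ in the critical case, and the subgroup of translations otherwise. By \eqref{action}, $\mathcal D$ preserves $E_0,\dots,E_\ell$.

\begin{prop}\label{PROP:prof}
Assume \eqref{cond} and $\bar p<q<\infty$, and let $(u_m)$ be bounded in $X$. After passing to a subsequence, there are at most countably many nonzero $\phi^i\in X$ and pairwise orthogonal sequences $(g^i_m)\subset\mathcal D$ such that $(g_m^i)^{-1}u_m\rightharpoonup\phi^i$ and
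\begin{equation}\label{prof}
\sum_iE_j(\phi^i)\le\liminf_mE_j(u_m)\quad(1\le j\le\ell),\qquad \limsup_mE_0(u_m)\le\sum_iE_0(\phi^i).
\end{equation}
\end{prop}

\begin{proof}
We first show how to extract one profile. Let $(r_m)$ be bounded in $X$, with $\limsup[r_m]=b>0$. Along a subsequence there are $(z_m,k_m)$ with
\[
2^{-k_mQ/q}|\Psi_{k_m}A_0r_m(z_m)|\ge b/2 .
\]
In the critical case, put $g_m=(z_m,k_m)$. Otherwise, \eqref{dyadic} bounds the left hand side by $C2^{k_m(\sigma_0-\sigma_j)}$ for each $j$, and $\sigma_0-\sigma_j$ takes both signs. So $k_m$ is bounded and may be assumed constant; we put $g_m=(z_m,0)$. In both cases a subsequence of $g_m^{-1}r_m$ has a weak limit $\phi$. Since $u\mapsto\Psi_kA_0u(0)$ is a bounded linear functional on $X$, we have $[\phi]\ge b/2$.

Suppose now that $N\ge0$ profiles have been found, with pairwise orthogonal sequences, and that
\[
r_m^N:=u_m-\sum_{i\le N}g^i_m\phi^i\qquad\text{satisfies}\qquad(g_m^i)^{-1}r^N_m\rightharpoonup0\quad(i\le N).
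\]
Let $b_N=\limsup[r^N_m]$. If $b_N=0$, we stop. Otherwise the first step gives $g_m^{N+1}$ and $\phi^{N+1}$ with $[\phi^{N+1}]\ge b_N/2$.

The new sequence is orthogonal to the earlier ones. Indeed, if $(g_m^i)^{-1}g_m^{N+1}$ had a convergent subsequence, the strong continuity of the action would force $\phi^{N+1}=0$. By Lemma \ref{LM:orth}(i), $(g_m^{N+1})^{-1}u_m\rightharpoonup\phi^{N+1}$, and the induction continues. We pass to a diagonal subsequence.

Lemma \ref{LM:orth}(iii) gives the first inequality in \eqref{prof}. So if the process does not stop, then $\phi^i\to0$ in $X$, and $b_N\le2[\phi^{N+1}]\to0$. By Lemma \ref{LM:orth}(ii) and the first inequality in \eqref{prof},
\[
\limsup_m\|A_jr_m^N\|_{p_j}\le2\sup_m\|A_ju_m\|_{p_j}.
\]
Hence \eqref{refined} and Lemma \ref{LM:orth}(ii) give
\[
\limsup_m\|A_0u_m\|_q\le\Big(\sum_{i\le N}E_0(\phi^i)\Big)^{1/q}+Cb_N^\eta,
\]
with $C$ independent of $N$. The second inequality in \eqref{prof} follows.
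\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:ext}]
By \eqref{refined}, $[u_m]$ is bounded away from zero. The whole group $\G\times\mathbb Z$ preserves $\Pi(u)$ and $\|A_0u\|_q$, so we may assume that $|\Psi_0A_0u_m(0)|$ is bounded away from zero. By \eqref{key}, so is each $\|A_ju_m\|_{p_j}$. As $\Pi(u_m)=1$, these norms are also bounded above. Thus, along a subsequence, $E_j(u_m)\to e_j\in(0,\infty)$ for $1\le j\le\ell$.

Let $q<\infty$, and apply Proposition \ref{PROP:prof}. Put
\[
y_{ij}=\frac{E_j(\phi^i)}{e_j},\qquad y_i=\frac{\bar p}q\sum_j\alpha_jy_{ij}.
\]
Then $\sum_iy_{ij}\le1$ and $\sum_iy_i\le1$. Also $\prod e_j^{\alpha_j}=1$. By \eqref{prof}, \eqref{GN} and the inequality between the arithmetic and geometric means,
\begin{equation}\label{single}
C_{GN}^q\le\sum_iE_0(\phi^i)\le C_{GN}^q\sum_i\prod_jy_{ij}^{\alpha_j}\le C_{GN}^q\sum_iy_i^{q/\bar p}.
\end{equation}
Since $q/\bar p>1$, we must have $y_i=1$ for one $i$, and then $y_{ij}=1$ for all $j$. So $A_j(g^i_m)^{-1}u_m$ converges to $A_j\phi^i$ weakly and with convergence of the norms. It converges strongly by the uniform convexity of $L^{p_j}$.

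Let $q=\infty$. Translate $u_m$ so that $|A_0u_m|$ is maximal at the origin, and let $\phi$ be a weak limit of a subsequence. The functional $u\mapsto A_0u(0)$ is bounded on $X$, so $|A_0\phi(0)|=C_{GN}$. Hence $\Pi(\phi)\ge1$. Since $E_j(\phi)\le e_j$ for each $j$, these are all equalities, and the convergence is again strong.
\end{proof}

\section{Existence of least energy solutions}\label{SEC:gs}

Let $\max p_j<q<\infty$ and $c=(c_1,\dots,c_\ell)\in(0,\infty)^\ell$. The energy space is $X_q=\{u\in X:A_0u\in L^q\}$. On it we consider
\[
\LL(u)=\sum_{j=1}^\ell\frac{c_j}{p_j}E_j(u)-\frac1qE_0(u),\qquad \II(u)=\sum_{j=1}^\ell c_jE_j(u)-E_0(u).
\]
Solutions of \eqref{EQ} are, by definition, the critical points of $\LL$. Every nonzero solution lies in the Nehari set $\N=\{u\ne0:\II(u)=0\}$. Put $d(c)=\inf_\N\LL$. A \emph{ground state} is a function $\phi\in\N$ with $\LL(\phi)=d(c)$.

\begin{thm}\label{THM:gs}
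Equation \eqref{EQ} has a ground state if and only if \eqref{range} holds. Every ground state is a solution, and has the least energy among all nonzero solutions.
\end{thm}

\begin{proof}
For $u\ne0$, the function $t\mapsto t^{-q}\II(tu)$ is strictly decreasing on $(0,\infty)$ and changes sign. So there is a unique $t_u>0$ with $t_uu\in\N$. It maximises $\LL(tu)$, and $t_u<1$ exactly when $\II(u)<0$. On $\N$ we have
\[
\LL(u)=\mathfrak M(u):=\sum_jc_j\Big(\frac1{p_j}-\frac1q\Big)E_j(u),
\]
and all the coefficients are positive. Consequently,
\begin{equation}\label{nehari}
d(c)\le\mathfrak M(u)\quad\text{if }u\ne0,\ \II(u)\le0,\quad\text{with strict inequality if }\II(u)<0 .
\end{equation}

Suppose that \eqref{range} fails. Then the numbers $\sigma_j-\sigma_0$ are all nonpositive or all nonnegative, and not all zero. Let $u\in\N$. By \eqref{action}, one of the two dilates $w=(0,\pm1)u$ has $E_0(w)=E_0(u)$ and $E_j(w)\le E_j(u)$ for all $j$, with at least one strict inequality. By \eqref{nehari}, $d(c)<\mathfrak M(w)<\LL(u)$. So there is no ground state.

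Suppose that \eqref{range} holds. Then we can choose $\theta$ satisfying \eqref{cond}, and $q>\bar p$ because $q>\max p_j$. In particular, $X_q=X$. On $\N$, inequality \eqref{GN} gives $E_0\le CE_0^{q/\bar p}$, so $E_0$ is bounded away from zero there.

A minimising sequence $(u_m)\subset\N$ is bounded in $X$, since $\mathfrak M(u_m)$ is bounded. We apply Proposition \ref{PROP:prof}. There is at least one profile, and
\[
\sum_i\sum_jc_jE_j(\phi^i)\le\liminf_m E_0(u_m)\le\sum_iE_0(\phi^i).
\]
Hence some profile $\phi$ has $\II(\phi)\le0$. By \eqref{prof}, also $\mathfrak M(\phi)\le d(c)$. Now \eqref{nehari} shows that $\II(\phi)=0$ and $\LL(\phi)=d(c)$.

Finally, a ground state satisfies $\langle\II'(\phi),\phi\rangle=\sum c_j(p_j-q)E_j(\phi)<0$. So $\LL'(\phi)=\lambda\II'(\phi)$ for some real $\lambda$, and testing with $\phi$ gives $\lambda=0$.
\end{proof}

\section{Best constants}\label{SEC:const}

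\begin{thm}\label{THM:const}
Assume \eqref{cond} and $\max p_j<q<\infty$. Then
\begin{equation}\label{const}
C_{GN}^q=\max_{c\in(0,\infty)^\ell}\ \prod_{j=1}^\ell\Big(\frac{c_j}{\theta_j}\Big)^{\theta_jq/p_j}\Big(\frac{\bar pq}{q-\bar p}\,d(c)\Big)^{1-q/\bar p}.
\end{equation}
The extremal functions of \eqref{GN} are exactly the ground states of \eqref{EQ} for the maximising $c$. If $\ell=1$, or if $\ell=2$ and the indices are noncritical, then every $c$ is maximising.
\end{thm}

\begin{proof}
Put $\Theta=C_{GN}^q\prod(\theta_j/c_j)^{\alpha_j}$ and $y(u)=\prod(c_jE_j(u)/\theta_j)^{\theta_j\bar p/p_j}$. By \eqref{GN} and the inequality between the means,
\begin{equation}\label{amgm}
\LL(u)\ge\frac{y(u)}{\bar p}-\frac\Theta q\,y(u)^{q/\bar p}.
\end{equation}
As a function of $y$, the right hand side is maximal at $y_*=\Theta^{-\bar p/(q-\bar p)}$, with value $d_*=(1/\bar p-1/q)y_*$. For $u\in\N$, choose $t$ with $y(tu)=y_*$. Then $\LL(u)\ge\LL(tu)\ge d_*$. Thus $d(c)\ge d_*$, which says that the expression maximised in \eqref{const} is at most $C_{GN}^q$.

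If $d(c)=d_*$ and $u$ is a ground state, then equality holds in \eqref{amgm} for $tu$, so $u$ is an extremal. Conversely, let $\phi$ be an extremal, which exists by Theorem \ref{THM:ext}, and put $c_j=\theta_jE_0(\phi)/E_j(\phi)$. Then $\phi\in\N$ and $y(\phi)=E_0(\phi)=\Theta\,y(\phi)^{q/\bar p}$. So $y(\phi)=y_*$ and $\LL(\phi)=d_*$. Hence $c$ is maximising and $\phi$ is a ground state.

Replacing $\phi$ by the extremal $t\lambda^{-\sigma_0}\phi(\lambda\,\cdot)$ multiplies $c_j$ by $t^{q-p_j}\lambda^{p_j(\sigma_0-\sigma_j)}$. For $\ell=1$ this produces every $c$. It also does so for $\ell=2$ when $\sigma_0-\sigma_1$ and $\sigma_0-\sigma_2$ have opposite signs.
\end{proof}

\begin{rem}
Under \eqref{oldrange}, with $a_0=0$ and $c=(1,1)$, formula \eqref{const} is the one in \cite{RTY}. A link between ground states and best constants for $\ell\ge3$ is mentioned in \cite[Section 7]{RTY} without a formula; \eqref{const} provides one.
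\end{rem}

\section{Finite energy solutions in the supercritical range}\label{SEC:super}

In this section $\G=\Rn$, $n\ge3$, and $2^*=2n/(n-2)$. Functions are real valued, and the notation is independent of the preceding sections.

\begin{thm}\label{THM:super}
There is $q_*>2^*$ with the following property. For every $q\in(2^*,q_*)$ and for $\mu\in\{0,1\}$, the equation
\begin{equation}\label{super}
-\Delta u+\mu u=u^{q-1}\quad\text{in }\Rn
\end{equation}
has a positive weak solution with $\int(|\nabla u|^2+\mu u^2+u^q)\,dx<\infty$. This solution is smooth except at four points. At each such point $P$ it is asymptotic to a positive multiple of $|x-P|^{-2/(q-2)}$.
\end{thm}

These solutions satisfy $\int(|\nabla u|^2+\mu u^2)=\int u^q$. Since $q>2^*$, they therefore violate the Pohozaev identity
\[
\frac{n-2}2\int|\nabla u|^2+\frac n2\,\mu\int u^2=\frac nq\int u^q .
\]

We start from an explicit solution for $q=2^*$, $\mu=0$, which has two singular points and logarithmically divergent energy. Raising $q$ weakens the singularities and makes the energy finite, but creates one obstruction to solvability. We cancel it by the interaction with a distant mirror image.

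\subsection*{The approximate solution}
Put $\gamma_0=(n-2)/2$ and $\gamma=2/(q-2)=\gamma_0-\delta$, where $\delta>0$ is small. Constants are independent of $\delta$. Let $\jx=(1+|x|^2)^{1/2}$ and
\[
\rho(x)=\tfrac12|x-e_1|\,|x+e_1| .
\]
Direct computation gives $|\nabla\log\rho|^2=|x|^2\rho^{-2}$ and $\Delta\log\rho=\gamma_0\jx^2\rho^{-2}$. Let $U=c\rho^{-\gamma}$, where $c^{q-2}=\gamma(\gamma_0+\delta)$. Then
\begin{equation}\label{U}
-\Delta U=c\gamma\rho^{-\gamma-2}(\gamma_0+\delta|x|^2)=U^{q-1}+\delta h,\qquad h:=c\gamma(|x|^2-1)\rho^{-\gamma-2}.
\end{equation}
Let $G_\mu$ be the Green operator of $-\Delta+\mu$, so that the kernels satisfy $0\le G_\mu\le G_0$. As $0<\gamma<n-2$, we have $U=G_0(-\Delta U)$. In particular, $G_0(U^{q-1})\le2U$. As $\delta\to0$,
\[
(q-1)U^{q-2}=(1+o(1))V,\qquad V:=\gamma_0(\gamma_0+2)\rho^{-2}.
\]

We use the bispherical coordinates
\[
t=\log\frac{|x-e_1|}{|x+e_1|},\qquad\omega=\frac{(|x|^2-1,\,2x_2,\dots,2x_n)}{2\rho}\in\mathbb S^{n-1}.
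\]
They identify $(\Rn\cup\{\infty\})\setminus\{\pm e_1\}$ with the cylinder $\mathbb R\times\mathbb S^{n-1}$, and
\[
|dx|^2=\rho^2(dt^2+d\omega^2),\qquad \rho^{-1}=\cosh t-\omega_1,\qquad 2\cosh t=\jx^2/\rho .
\]
The reflection $x_1\mapsto-x_1$ becomes $t\mapsto-t$. With $\kappa=\sqrt{n-2}$, the covariance of the conformal Laplacian gives
\begin{equation}\label{cyl}
(-\Delta-V)(\rho^{-\gamma_0}w)=\rho^{-\gamma_0-2}\big(-\partial_t^2-\Delta_{\mathbb S^{n-1}}-\kappa^2\big)w .
\end{equation}
Hence $Z:=\rho^{-\gamma_0}\cos\kappa t$ satisfies $Z=G_0(VZ)$. Indeed, the difference of the two sides is harmonic, has removable singularities at $\pm e_1$, and vanishes at infinity.

\begin{lem}\label{LM:signs}
The numbers $I_1=\int VZ\,dx$ and $I_2=\lim_{\delta\to0}\int hZ\,dx$ are positive.
\end{lem}

\begin{proof}
We have $VZ=O(|x|^{-n-2})$ at infinity and $Z=G_0(VZ)$. So $I_1$ is a positive multiple of $\lim_{|x|\to\infty}|x|^{n-2}Z=2^{\gamma_0}$.

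Next, $hZ\,dx=2c\gamma\,\omega_1\rho^{1+\delta}\cos\kappa t\,dt\,d\omega$. By dominated convergence, $I_2$ is a positive multiple of
\[
\iint\frac{\omega_1\cos\kappa t}{\cosh t-\omega_1}\,dt\,d\omega=\sum_{m\ge1}\int_{\mathbb S^{n-1}}\omega_1^m\,d\omega\int_{\mathbb R}\frac{\cos\kappa t}{\cosh^mt}\,dt .
\]
The expansion is justified because $|\omega_1|/(\cosh t-|\omega_1|)$ is integrable for $n\ge3$. The odd terms vanish. The even terms are positive, since $1/\cosh t$, and therefore each of its powers, has a positive Fourier transform.
\end{proof}

\subsection*{The linear problem}
Put $\beta=\gamma_0-\frac14$ and, for $s>0$,
\[
w_s=\rho^{-\beta}\jx^{2\beta-s},\qquad W=\rho^{-2}\jx^2 .
\]
Thus $w_s$ behaves like $|x\mp e_1|^{-\beta}$ near $\pm e_1$ and like $|x|^{-s}$ at infinity, and $w_s\ge\jx^{-s}$. Let $Y_s$ be the Banach space of continuous functions on $\Rn\setminus\{\pm e_1\}$ which are even in $x_1$ and satisfy $\|\phi\|_{(s)}:=\sup|\phi|/w_s<\infty$. The elementary estimates of Newtonian potentials of powers give
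\begin{equation}\label{pot}
G_0(Ww_s)\le Cw_{\min(s,n-2)}\qquad(s\ne n-2).
\end{equation}
Define
\[
K\phi=G_0(V\phi),\qquad\Lambda(\phi)=\int VZ\phi\,dx .
\]
Since $Vw_s=CWw_{s+2}$, the operator $K$ is bounded from $Y_s$ to $Y_{\min(s+1,n-2)}$. The functional $\Lambda$ is bounded on each $Y_s$. By Fubini's theorem, $\Lambda(G_0f)=\int Zf$ when $|f|\le CWw_s$. In particular, $\Lambda\circ K=\Lambda$.

We shall work with the two exponents
\[
s_1=\tfrac32\gamma_0,\qquad s_2=\tfrac12,\qquad\text{which satisfy }0<s_2<s_1<n-2 .
\]
Fix $\psi_0\in Y_{n-2}$ with $\Lambda(\psi_0)=1$.

\begin{lem}\label{LM:lin}
There is a linear operator $T$, bounded on both $Y_{s_1}$ and $Y_{s_2}$, such that $(I-K)T\psi=\psi-\Lambda(\psi)\psi_0$.
\end{lem}

\begin{proof}
First let $\psi\in Y_{n-2}$ and $\Lambda(\psi)=0$, and put $g=\rho^{\gamma_0+2}V\psi$. Since $\rho^{\gamma_0}w_{n-2}=(2\cosh t)^{-1/4}$, we have
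\[
|g|\le C\|\psi\|_{(n-2)}e^{-|t|/4}.
\]
Also, $g$ is even in $t$, and $\iint g\cos\kappa t\,dt\,d\omega=\Lambda(\psi)=0$.

Write $g=g_0(t)+g_\perp$, where $g_0$ is the spherical mean. On functions of mean zero, $H=(-\Delta_{\mathbb S^{n-1}}-\kappa^2)^{1/2}$ satisfies $H\ge1$, because the first nonzero eigenvalue of the sphere is $n-1$. Define
\[
w(t)=\frac1\kappa\int_t^\infty\sin\big(\kappa(t-r)\big)g_0(r)\,dr+\frac12\int_{\mathbb R}H^{-1}e^{-|t-r|H}g_\perp(r)\,dr .
\]
Then $(-\partial_t^2-\Delta_{\mathbb S^{n-1}}-\kappa^2)w=g$. The function $g_0$ is orthogonal to both $\cos\kappa t$ and $\sin\kappa t$, so $w$ is even in $t$. It follows that $\|w(t)\|_{L^2(\mathbb S^{n-1})}\le C\|\psi\|_{(n-2)}e^{-|t|/4}$. By interior elliptic estimates, $w$ is continuous and the same bound holds pointwise.

Thus $\xi=\rho^{-\gamma_0}w$ belongs to $Y_{n-2}$, and $-\Delta\xi=V(\psi+\xi)$ off $\pm e_1$ by \eqref{cyl}. As for $Z$, we conclude that $\xi=K(\psi+\xi)$. So $S_0\psi:=\psi+\xi$ defines a bounded right inverse of $I-K$ on $Y_{n-2}\cap\ker\Lambda$.

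The operator $K^n$ maps $Y_s\cap\ker\Lambda$ boundedly into that space. We may therefore take
\[
T\psi=(I+K+\dots+K^{n-1}+S_0K^n)\big(\psi-\Lambda(\psi)\psi_0\big).\qedhere
\]
\end{proof}

\subsection*{The nonlinear problem}
Let $\lambda_0=I_2/I_1$ and $\lambda\in[\lambda_0/2,2\lambda_0]$. Define $D>0$ by
\[
U(2De_n)=\lambda\delta .
\]
Then $D^{-2\gamma}$ is comparable to $\delta$. Below, $o(1)$ refers to $\delta\to0$ and is uniform in $\lambda$, $x$ and the functions involved. Put
\[
x^*=(x_1,\dots,x_{n-1},2D-x_n),\quad f^*(x)=f(x^*),\quad\chi(x)=\min\big(1,(\tfrac32-\tfrac{x_n}D)_+\big).
\]
Note that $\chi+\chi^*=1$. With $J(y)=y_+^{q-1}$, we seek $v=U+\phi$ such that
\begin{equation}\label{half}
v=G_\mu\big(\chi J(v+v^*)\big),
\end{equation}
where $\mu\ge0$ will be zero or very small. Let
\[
\mathcal E(\phi)=\chi J(U+\phi+U^*+\phi^*)-J(U)-V\phi .
\]
By \eqref{U} and the resolvent identity $G_\mu=G_0-\mu G_\mu G_0$, equation \eqref{half} is equivalent to
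\begin{equation}\label{fix}
(I-K)\phi=\mathcal F(\phi):=G_\mu\mathcal E(\phi)-\delta G_0h-\mu G_\mu\big(G_0J(U)+K\phi\big).
\end{equation}
We solve this in the ball $\mathcal B=\{\phi\in Y_{s_1}:\|\phi\|_{(s_1)}\le\delta^{1/6}\}$.

\begin{lem}\label{LM:err}
For $\phi_1,\phi_2\in\mathcal B$ and $s\in\{s_1,s_2\}$ we have
\begin{gather}
|\mathcal E(\phi_1)-\mathcal E(\phi_2)|\le o(1)\|\phi_1-\phi_2\|_{(s)}Ww_s,\label{lip}\\
|\mathcal E(0)|\le C\delta^{1/5}Ww_{s_1},\qquad|\mathcal E(0)-\lambda\delta V|\le o(\delta)Ww_{s_2}.\label{size}
\end{gather}
\end{lem}

\begin{proof}
On the support of $\chi$ we have $|x^*|\ge\max(D/2,|x|/5)$. Since $s_1/(2\gamma)\le4/5$ for small $\delta$, on this set
\begin{equation}\label{star}
w_s^*\le C\min(w_s,D^{-s}),\qquad U^*\le C\min\big(U,\ \delta,\ \delta^{1/5}w_{s_1}\big).
\end{equation}
By the mean value theorem,
\[
\mathcal E(\phi_1)-\mathcal E(\phi_2)=\big(\chi J'(U+\xi)-V\big)(\phi_1-\phi_2)+\chi J'(U+\xi)(\phi_1-\phi_2)^*,
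\]
where $|\xi|\le o(1)w_{s_1}$.

Fix $R\ge2$. On $|x|\le R$ we have $\chi=1$ for small $\delta$, and $w_{s_1}\le C_RU$ because $\beta<\gamma$. So there $J'(U+\xi)=(1+o(1))V$, $V\le CW$ and $w_s^*\le o(1)w_s$. On $|x|\ge R$ we use $s_1(q-2)\ge3$ to get
\[
\chi J'(U+\xi)+V\le C|x|^{-3}\le CW/R .
\]
Letting $\delta\to0$ and then $R\to\infty$ proves \eqref{lip}.

Next, $|\mathcal E(0)|\le CV\big(\chi U^*+(1-\chi)U\big)$. Where $\chi\ne1$ we have $|x|\ge D/2$, and hence $U\le C\min(\delta,\delta^{1/5}w_{s_1})$. Together with \eqref{star}, this gives
\[
|\mathcal E(0)|\le CV\min(\delta,\delta^{1/5}w_{s_1}),
\]
which contains the first bound in \eqref{size}. On $|x|\le R$ we have $U^*=(1+o(1))\lambda\delta$, so that $\mathcal E(0)=(1+o(1))\lambda\delta V$. On $|x|\ge R$ we have $V\le CR^{-3/2}Ww_{s_2}$. The second bound follows as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:super}]
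\emph{Step 1: the choice of $\mu$.} Put $\Theta=U+w_{s_1+1/8}$. Then $G_0J(U)\le2\Theta$ and $|K\phi|\le C\|\phi\|_{(s_1)}\Theta$. We claim that $\|\mu G_\mu\Theta\|_{(s_1)}\to0$ as $\mu\to0$.

On $|x|\le R$ we have $\Theta\le C_RWw_{s_1}$, so by \eqref{pot} this part contributes at most $C_R\mu$. On $|x|\ge R$ we have $\Theta\le CR^{-1/8}\jx^{-s_1}$. The function $\jx^{-s_1}$ is superharmonic, and the kernel of $\mu G_\mu$ is a radial probability density. So $\mu G_\mu\jx^{-s_1}\le\jx^{-s_1}$, and this part contributes at most $CR^{-1/8}$. The claim follows.

Also, $\Lambda(G_\mu V)\to I_1$ as $\mu\to0$, by dominated convergence. For each $\delta$ we take either $\mu=0$, or $\mu>0$ so small that
\[
\|\mu G_\mu\Theta\|_{(s_1)}\le\delta^2,\qquad|\Lambda(G_\mu V)-I_1|\le\delta .
\]

\emph{Step 2: the projected equation.} We have $|h|\le CWw_{s_1}$. By \eqref{pot}, Lemma \ref{LM:err} and Step 1, $\|\mathcal F(0)\|_{(s_1)}\le C\delta^{1/5}$, and $\mathcal F$ has Lipschitz constant $o(1)$ on $\mathcal B$. So for small $\delta$ the map $T\mathcal F$ is a contraction of $\mathcal B$. Its fixed point $\phi_\lambda$ satisfies
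\[
(I-K)\phi_\lambda=\mathcal F(\phi_\lambda)-\Lambda\big(\mathcal F(\phi_\lambda)\big)\psi_0 .
\]

For fixed $\delta$ and $\phi\in\mathcal B$, the quotient $\mathcal E(\phi)/(Ww_{s_1})$ depends continuously on $\lambda$ in the supremum norm. On bounded sets this follows from the continuity of $\chi$, $U^*$ and $\phi^*$ in $(x,D)$ and from $J'(U+\xi)\le C_RV$. At infinity, the only term depending on $\lambda$ is $\chi J(\cdot)=O(|x|^{-s_1-3})=o(Ww_{s_1})$. As the contraction is uniform, $\phi_\lambda$ and $\Lambda(\mathcal F(\phi_\lambda))$ are continuous in $\lambda$.

\emph{Step 3: the choice of $\lambda$.} We now use Lemma \ref{LM:err} with $s=s_2$, noting that $V\le CWw_{s_2}$. It gives
\[
\|\phi_\lambda\|_{(s_2)}\le C\|\mathcal F(\phi_\lambda)\|_{(s_2)}\le C\delta+o(1)\|\phi_\lambda\|_{(s_2)},
\]
so $\|\phi_\lambda\|_{(s_2)}\le C\delta$. Using the lemma once more,
\[
\mathcal F(\phi_\lambda)=\lambda\delta G_\mu V-\delta G_0h+o(\delta)\quad\text{in }Y_{s_2}.
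\]
Therefore
\[
\Lambda\big(\mathcal F(\phi_\lambda)\big)=\delta\big(\lambda I_1-I_2+o(1)\big).
\]
By Lemma \ref{LM:signs}, for all small $\delta$ this is negative at $\lambda_0/2$ and positive at $2\lambda_0$. So it vanishes for some $\lambda$. For this $\lambda$ we have solved \eqref{fix}, and hence \eqref{half}.

\emph{Step 4: conclusion.} Let $u=v+v^*$. Adding \eqref{half} to its reflection gives $u=G_\mu J(u)$. Since $\beta<\gamma$, we have $u/U\to1$ at $\pm e_1$. Hence $u>0$, and $u$ has the stated behaviour at $\pm e_1$ and $(\pm e_1)^*$. Elsewhere it is continuous, and so smooth.

At infinity, $u=O(|x|^{-s_1})$ and $s_1q>n$. At the singular points, $\gamma q=n-2\delta<n$. Thus $u\in L^q$. The operator $G_\mu^{1/2}$ has a positive kernel, so
\[
\|G_\mu^{1/2}u^{q-1}\|_2^2=\int u^{q-1}G_\mu u^{q-1}=\int u^q<\infty .
\]
Since $u=G_\mu^{1/2}(G_\mu^{1/2}u^{q-1})$, it follows that $\int(|\nabla u|^2+\mu u^2)=\int u^q$. Equation \eqref{super} holds in the sense of distributions, and by density for all test functions of finite energy. If $\mu>0$, the function $\mu^{-1/(q-2)}u(x/\sqrt\mu)$ solves it with $\mu=1$.
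\end{proof}

\section{Further extensions}\label{SEC:further}

We return to a general graded group and first admit the exponents $p_j=1$ and $p_j=\infty$, for $a_0=0$. Let $\varphi$ be a Schwartz function and $a>0$. Then $\|\R^{a/\nu}\Psi_k\varphi\|_r\le C_N2^{ka}\min(1,2^{-kN})$, so $\R^{a/\nu}\varphi\in L^r$ for all $1\le r\le\infty$. Hence $A_ju$ is a tempered distribution for every $u\in L^q$.

Let $\widetilde X$ consist of the functions $u\in L^q$ (or $u\in C_0$, if $q=\infty$) with $A_ju\in L^{p_j}$ for all $j$. When $p_j=1$, we allow $A_ju$ to be a finite measure, with the total variation norm.

\begin{thm}\label{THM:end}
Let $a_0=0$, $1\le p_j\le\infty$ and $1<q\le\infty$. Suppose that $\sigma_0=\sum\theta_j\sigma_j$ and that the indices are noncritical. Then \eqref{GN} holds on $\widetilde X$, and its best constant is attained.
\end{thm}

\begin{proof}
By \eqref{gap}, $q>\bar p$. Case 1 in the proof of Theorem \ref{THM:GN} uses only the inequalities of Young and H\"older, so \eqref{refined} holds on $\widetilde X$. As in the proof of Theorem \ref{THM:ext}, we find a maximising sequence with $\Pi(u_m)=1$ for which each $\|A_ju_m\|_{p_j}$ has a finite positive limit.

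Fix $r\in(\bar p,q)$. Choose $\tau^\pm$ as in Case 1, so close to $\theta$ that $p_{\tau^\pm}<r$ and $a_\pm:=\sigma_0\pm\varepsilon+Q/r>0$. Apply Case 1 with $(a_\pm,r,\tau^\pm)$ in place of $(a_0,q,\theta)$. It shows that $\R^{a_\pm/\nu}u_m$ is bounded in $L^r$. These two norms, with weights $\frac12,\frac12$, define an auxiliary space of the type $X$. Its indices are noncritical and satisfy \eqref{cond}, and $q>r$.

Let $q<\infty$. Proposition \ref{PROP:prof}, applied in the auxiliary space, gives mutually diverging translations and weak limits $\phi^i$ in $L^q$, with $C_{GN}^q\le\sum\|\phi^i\|_q^q$. The corresponding translates of $A_ju_m$ converge weak-$*$ to $A_j\phi^i$. So $\phi^i\in\widetilde X$ and $\Pi(\phi^i)\le1$.

The first inequality in \eqref{prof} holds for $1<p_j<\infty$ by Lemma \ref{LM:orth}. For $p_j=1$ it follows by testing against sums of disjointly supported translates of functions in $C_c$. For $p_j=\infty$ we use only $\|A_j\phi^i\|_\infty\le\lim\|A_ju_m\|_\infty$. So \eqref{single} holds, with $j$ restricted to $p_j<\infty$. Hence $y_i=1$ for one $i$, and there are no other profiles. This profile has $\|\phi^i\|_q\ge C_{GN}$, so it is an extremal.

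If $q=\infty$, translate so that $|u_m(0)|=\|u_m\|_\infty$, and take a weak limit $\phi$ in the auxiliary space, which embeds in $C_0$. Then $|\phi(0)|=C_{GN}$ and $\Pi(\phi)\le1$.
\end{proof}

In particular, the Nash inequality $\|u\|_2\le C\|\R^{a/\nu}u\|_2^\theta\|u\|_1^{1-\theta}$, $\theta=Q/(Q+2a)$, has an extremal on every graded group. For the Laplacian on $\Rn$ and $a=1$, this is due to Carlen and Loss \cite{CL}.

It remains to discuss the borderline $q=\bar p$, which requires $a_0>0$. Let $A=\R^{a/\nu}$, $a>0$, and $1<r<\infty$. H\"older's inequality and Lemma \ref{LM:dense} give the borderline inequality
\begin{equation}\label{border}
\|Au\|_2\le\|A^2u\|_{r'}^{1/2}\|u\|_r^{1/2}.
\end{equation}

\begin{prop}\label{PROP:border}
The constant $1$ in \eqref{border} is optimal in each of the following cases.
\begin{itemize}
\item[(i)] For $r=2$ it is not attained.
\item[(ii)] For $2a<Q$ and $r=2Q/(Q-2a)$ it is attained.
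\item[(iii)] For $A=(-\Delta)^{1/2}$ on $\Rn$, $n\ge3$, it is attained for all $r\in[2^*,q_*)$.
\end{itemize}
\end{prop}

\begin{proof}
Part (i) is the analogue of \cite[Example 2.1]{BFV}. Functions whose spectrum lies in a short interval show that the constant is optimal. Equality would make $u$ an eigenfunction of $\R$ in $L^2$, with a positive eigenvalue. Its dilates would then form an uncountable orthogonal family, which is impossible.

For (ii) and (iii), a nonzero solution of $A^2u=|u|^{r-2}u$ with $Au\in L^2$ and $u\in L^r$ makes both sides of \eqref{border} equal to $\|u\|_r^{r/2}$. Such solutions are provided by Theorem \ref{THM:gs} with $\ell=1$, $p_1=2$, and by Theorem \ref{THM:super} with $\mu=0$.
\end{proof}

Thus the hypothesis $q>\bar p$ cannot be removed from Theorem \ref{THM:ext}. A classification on the borderline would have to decide, in particular, for which supercritical $r$ the equation $-\Delta u=|u|^{r-2}u$ has a nonzero solution of finite energy.

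\end{document}
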